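# Regulator-independent vertex corrections in the light axial vector meson couplings to $K^*\bar K+c.c.$ through two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pion exchange between $K^*$ and $\bar K$ dresses the couplings of $f_1(1420)$ and $h_1(1415)$ to $K^*\bar K+c.c.$ So far this correction has been evaluated numerically with a cutoff. We obtain its regulator-independent part in closed form. At one loop, with exact relativistic kinematics, it consists of one logarithm and algebraic terms. For an on-shell $K^*$ it has no triangle singularity and is a phase, $+0.15$ for $f_1(1420)$ and $-0.15$ for $h_1(1415)$, about three times the correction reported earlier. In the threshold expansion we derive a phase rule valid at every loop order and use it to calculate the two-loop phases. The relative phase of the longitudinal and transverse couplings depends neither on the regulator nor on the $S$-wave $K^*\bar K$ contact interaction. For an $S$-wave bare coupling it is $-0.032$ for $h_1(1415)$ and, without $K\bar K$ rescattering, $+0.033$ for $f_1(1420)$.

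## I. Introduction

The quark model assigns $f_1(1420)$ and $h_1(1415)$ to the $1^{++}$ and $1^{+-}$ nonets [1]. Both lie less than 40 MeV above the $K^*\bar K$ threshold and couple to it in an $S$ wave. Molecular interpretations have therefore been proposed [2,3], and the triangle singularity (TS) is known to affect several of their decays [4,5].

The pion from $K^*\to K\pi$ can be reabsorbed by the $\bar K$, which corrects the $K^*\bar K$ vertex itself. In Ref. [6] Du, Cheng and Zhao evaluated this triangle loop with monopole form factors. They found a correction of about 5% to the couplings, a small induced $D$ wave, and changes of $+15\%$ and $-9.3\%$ in the $K\bar K\pi$ widths of $f_1(1420)$ and $h_1(1415)$.

Later works summed the rescattering series numerically in the three-body unitary framework of Ref. [7]. In Ref. [8] the Landau singularities of the ladder were studied with a spinless $K^*$. In Ref. [9] the $f_1$ poles were extracted from BESIII data with a sharp cutoff and fitted contact terms, leaving out the $K\pi$ $S$ wave. These calculations do not isolate the part of the vertex that is fixed by the known two-body interactions.

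Here we determine that part analytically, at one loop in relativistic kinematics and at two loops at leading order of the threshold expansion. The tools are cutting rules [10], contour rotation [11], and a Galilean expansion like the one used for $D^*\bar D$ [12]. Related two-loop methods were developed for $K\to3\pi$ [13]. To our knowledge, the closed forms and the two-loop phases below are new.

Section II defines the couplings and derives the corrections. Section III gives their values and limitations, and Sec. IV concludes. The two-loop integrals are worked out in the Appendix.

## II. Axial vector meson couplings to $K^*\bar K+c.c.$

### A. Tree-level couplings

We use the vertices of Ref. [6]: a bare coupling $\epsilon_A\cdot\epsilon_{K^*}^*$ for $A=f_1,h_1$, and the $VPP$ coupling $g$. Let $m$ and $M$ be the $K$ and $K^*$ masses. The $K^*$ width is $\Gamma=g^2\mu^3/(4\pi M^2)$, where $\mu$ is the decay momentum.

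We work in the rest frame of $A$, with $P=(W,\mathbf 0)$ and polarization $\mathbf e$. The kaon and antikaon have momenta $p$ and $q$, and $\sigma_p=(P-p)^2$. The decay amplitude is

$$
\mathcal M\propto\frac{\mathbf l(p,q)\cdot\mathbf G(p)}{M^2-\sigma_p-i\sqrt{\sigma_p}\,\Gamma(\sigma_p)}+\eta\,(p\leftrightarrow q),\tag{1}
$$

where $\mathbf l(p,q)$ is the momentum of $q$ in the rest frame of the pair $P-p$. The sign is $\eta=+1$ for $f_1$ and $\eta=-1$ for $h_1$. We decompose the vertex with respect to $\mathbf p$:

$$
\mathbf G=G_T\,\mathbf e_\perp+\gamma\,G_L\,\mathbf e_\parallel,\qquad \gamma=\frac{W-E_p}{\sqrt{\sigma_p}}.\tag{2}
$$

At tree level $G_T=G_L=1$. The ratio $g^{eff}/g$ of Ref. [6] is $G_T$. The partial-wave couplings and the relative helicity phase are

$$
g_S=\frac{2G_T+\gamma G_L}{3},\qquad g_D=\frac{\sqrt2\,(G_T-\gamma G_L)}{3},\qquad \Delta=\arg\frac{G_L}{G_T}.\tag{3}
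$$

### B. Triangle loop corrections

For total isospin zero, each $K\pi$ pair has $I=1/2$. Neutral and charged pion exchange then add up to the same isospin factor $3/2$ as in the $K^*$ self-energy.

We put the spectator on its mass shell, as in Ref. [7]. This reproduces both physical cuts of the Feynman triangle. With $\sigma\equiv\sigma_p$, and with $p$ denoting $|\mathbf p|$ in scalar expressions,

$$
\{G_T^{(1)},\,\gamma G_L^{(1)}\}=6\eta g^2\int\frac{d^3q}{(2\pi)^32E_q}\,\frac{\{N_T,\,N_L\}}{(D_*-i0)(D_\pi-i0)}.\tag{4}
$$

The denominators are

$$
\begin{aligned}
D_*&=M^2-\sigma_q=2W(E_q-E_k),\\
D_\pi&=m_\pi^2-(P-p-q)^2=2[(W-E_p)E_q+pq_\parallel]-\sigma-\delta .
\end{aligned}\tag{5}
$$

Here $\delta=m^2-m_\pi^2$, $k$ is the on-shell $K^*\bar K$ momentum, and $E_k=\sqrt{m^2+k^2}$.

Contracting the Proca propagator with the production and decay vertices gives $2(\mathbf e\cdot\mathbf p+\zeta\,\mathbf e\cdot\mathbf q)$, where

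$$
\zeta=\zeta_0+\frac{D_\pi}{2M^2},\qquad \zeta_0=\frac{M^2+\delta}{2M^2}.
$$

After the azimuthal average,

$$
N_T=\tfrac12\zeta q_\perp^2,\qquad N_L=l_\parallel\,(p+\zeta q_\parallel),\qquad l_\parallel=\frac{pE_q}{\sqrt\sigma}+\gamma q_\parallel .\tag{6}
$$

The regulator may be dimensional, or any real cutoff that leaves the physical region untouched. We will show that

$$
G^{(1)}_{T,L}=i\eta\,\mathcal C_{T,L}+H_{T,L}.\tag{7}
$$

The functions $H_{T,L}$ carry all the regulator dependence. They are real for real $M$, and analytic over the Dalitz plot and across the $K^*\bar K$ threshold. The regulator-independent parts are

$$
\mathcal C_T=\frac{3g^2\zeta_0}{16\pi Wp}\Big[(k^2-q_0^2)\,\ell+\kappa l_0-kq_0\Big]+\mathcal C_0,\tag{8}
$$

$$
\mathcal C_L=\frac{3g^2}{8\pi Wp\gamma}\Big[l_0\nu\,\ell+k(\gamma p+\zeta_0l_0)-\kappa\nu\Big]+\mathcal C_0 .\tag{9}
$$

In these formulas $\kappa$ is the $K\pi$ momentum at invariant mass $\sqrt\sigma$, and

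$$
q_0=\frac{\sigma+\delta-2(W-E_p)E_k}{2p},\quad l_0=\frac{pE_k}{\sqrt\sigma}+\gamma q_0,\quad \nu=p+\zeta_0q_0,\quad \mathcal C_0=\frac{g^2k^3}{8\pi WM^2}.
$$

The logarithm depends on three rapidities, defined by $\sinh u_k=k/m$, $\sinh u_\kappa=\kappa/m$ and $\sinh u=p/\sqrt\sigma$:

$$
\ell=\ln\frac{\sinh\frac12(u_k+u_\kappa+u)}{\sinh\frac12(u_k+u_\kappa-u)}.\tag{10}
$$

To derive these results, take $M$ real, $k>0$ and $u<u_k+u_\kappa$. The term $D_\pi/(2M^2)$ in $\zeta$ cancels the pion propagator, and its cut gives $\mathcal C_0$. In the remainder we set $\zeta=\zeta_0$ and use $d^3q/(2E_q)=\pi\,dE_q\,dq_\parallel$. There are two cuts.

On the cut $D_*=0$, put $t=q_\parallel$. Then

$$
D_\pi=2p(t-q_0),\qquad l_\parallel=l_0+\gamma(t-q_0),\qquad q_\perp^2=k^2-t^2 .
$$

On the cut $D_\pi=0$, put $t=l_\parallel$. Then

$$
D_*=-\frac{2Wp}{\sqrt\sigma}(t-l_0),\qquad q_\parallel=q_0+\gamma(t-l_0),\qquad q_\perp^2=\kappa^2-t^2 .
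$$

The imaginary part of the remainder in Eq. (4) is therefore

$$
\frac{3\eta g^2}{16\pi Wp}\left[\mathrm P\!\!\int_{-k}^{k}\frac{N\,dt}{t-q_0}-\mathrm P\!\!\int_{-\kappa}^{\kappa}\frac{N\,dt}{t-l_0}\right].\tag{11}
$$

Both poles correspond to $D_*=D_\pi=0$, so the residues are equal. In particular $k^2-q_0^2=\kappa^2-l_0^2$. The two logarithms combine into

$$
\ln\left|\frac{\cosh(u_k+u)-\cosh u_\kappa}{\cosh(u_k-u)-\cosh u_\kappa}\cdot\frac{\cosh(u+u_\kappa)-\cosh u_k}{\cosh(u-u_\kappa)-\cosh u_k}\right|=2\ell ,
$$

as follows by writing each difference as a product of two $\sinh$ functions. Integrating the remaining linear polynomials in Eq. (11) gives Eqs. (8) and (9).

It remains to show that $H$ is analytic. Both denominators are linear in the four-vector $q$, so

$$
xD_*+(1-x)D_\pi=2\sqrt{V^2}\,(E-z).
$$

Here $V=P-(1-x)p$ is timelike, $E$ is the energy of $q$ in the rest frame of $V$, and $z=[2xWE_k+(1-x)(\sigma+\delta)]/(2\sqrt{V^2})>0$. In that frame, up to real polynomials, the integral reduces to polynomial multiples of the following function and its derivative:

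$$
\int_m^\infty\frac{\sqrt{E^2-m^2}\,dE}{E-z-i0}\ \to\ \sqrt{z^2-m^2}\,\Big[i\pi-\operatorname{arccosh}\frac zm\Big].
$$

The product $\sqrt{z^2-m^2}\operatorname{arccosh}(z/m)$ is real and analytic for all $z>-m$, so it contributes only to $H$. For small $p$ and $k>0$ one has $z>m$ for every $x$. The $i\pi$ term is then purely imaginary and must equal $i\eta\,\mathcal C$. Analytic continuation extends the equality to the rest of the Dalitz plot and to a complex $K^*$ mass. Finally, a change of cutoff only involves momenta at which neither denominator vanishes, so it changes only $H$.

Equations (7)–(10) have two consequences.

- **There is no TS in the on-shell coupling.** The logarithm is singular at $u=u_k+u_\kappa$. For an on-shell $K^*$, $p=k$ and $\sinh u=k/M<\sinh u_k$, so this point is never reached. Each cut separately is singular at $W^2=2M^2+2m^2-m_\pi^2$, that is at $W=1.438$ GeV, but the singularities cancel. This is the known failure of the Peierls mechanism [14].

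- **The long-range correction is a phase.** On the $K^*$ shell $\mathcal C_{T,L}$ are real. To first order the modulus receives only $H$, which cannot be distinguished from local couplings. The same is true of the loop correction to the width, because at this order the squared $K^*$ propagator acts as a delta function.

### C. Corrections beyond one loop

Write the full rescattering equation as $G=G_0+\mathcal K G$, where $G_0$ is the bare vertex. Add a short-range interaction $v(s)|G_0\rangle\langle G_0|\tau$ to $\mathcal K$, where $\tau$ is the $K^*$ propagator and $v(s)$ may contain bare poles. Direct substitution shows that the new solution is

$$
G\ \to\ \frac{G}{1-v(s)\langle G_0|\tau|G\rangle}.\tag{12}
$$

The factor is common to both helicities. Hence $\Delta$ is independent of $v(s)$ to all orders, whether $A$ is a bare state or is generated by this interaction.

We now expand in momenta over the kaon mass, keeping the recoil ratio $c=m/M$ exact. Define

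$$
b=1-c^2,\qquad \kappa_0^2=\mu^2+bk^2,\qquad \kappa_q^2=\kappa_0^2-bq^2,\qquad \lambda=\frac{3g^2c}{4\pi(M+m)}.
$$

Equation (5) becomes $D_*\simeq(M+m)(q^2-k^2)/m$ and $D_\pi\simeq\mathcal D/c$, with

$$
\mathcal D(\mathbf p,\mathbf q)=p^2+q^2+2c\,\mathbf p\cdot\mathbf q-\kappa_0^2-i0 .
$$

For the matrix $G_{ij}=G_T\delta_{ij}+(G_L-G_T)\hat p_i\hat p_j$, the ladder equation reads

$$
G_{ij}(\mathbf p)=\delta_{ij}+\eta\lambda\int_q\frac{(\mathbf q+c\mathbf p)_i\,(\mathbf p+c\mathbf q)_l}{\mathcal D(\mathbf p,\mathbf q)}\,\frac{G_{lj}(\mathbf q)}{q^2-k^2-i\lambda\kappa_q^3/3},\tag{13}
$$

where $\int_q=\int d^3q/(2\pi^2)$. We also allow $S$-wave rescattering with real scattering lengths $a_{K\pi}$ and $a_{K\bar K}$, taken positive for attraction. Every loop, including the self-energy loop, brings one power of $\lambda$ or of a scattering length.

In $d=3-2\epsilon$ dimensions, for real $k>0$ and $p<\kappa_0$, every $n$-loop graph obeys the phase rule

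$$
G^{(n)}=(-i)^n\,e^{i\pi n\epsilon}\times(\text{real function}).\tag{14}
$$

The condition $p<\kappa_0$ holds on the $K^*$ shell when $ck<\mu$, which includes both resonances.

To prove Eq. (14), multiply all loop momenta by $e^{-i\chi}$ and increase $\chi$ from $0$ to $\pi/2$. A denominator that does not contain $\mathbf p$ has the form $e^{-2i\chi}Q-k^2$ or $e^{-2i\chi}Q-\kappa_0^2$ with $Q\ge0$. It cannot vanish for $0<\chi\le\pi/2$.

The one denominator containing $\mathbf p$ vanishes at

$$
qe^{-i\chi}=-cpy\pm\sqrt{\kappa_0^2-p^2+c^2p^2y^2+i0},\qquad y=\hat{\mathbf p}\cdot\hat{\mathbf q}.
$$

For $p<\kappa_0$ these roots lie on the real axis, with the positive one just above it. Thus the rotation crosses no singularity. If the last rescattering is $K\bar K$, the same argument applies after the rescaling given in the Appendix.

At $\chi=\pi/2$ the measure supplies the factor $(-i)^{nd}$. The number of vector vertices is even, so the rest of the integrand is a real function of the loop momenta and of $i\mathbf p$. Reversing all loop momenta turns it into its complex conjugate. Its integral is therefore real, which proves Eq. (14).

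It follows that the real part at odd orders, and the imaginary part at even orders, arise only from ultraviolet poles. One-loop integrals have no poles at $d=3$. Hence $G^{(1)}$ is imaginary and $G^{(2)}$ has only a simple pole. Let $\mathcal P_{ij}$ be the coefficient of $q^{-3}$ in the angular average of the outer integrand at large $q$. The pole is then $\mathcal P_{ij}/(2\pi\epsilon)$, and it is removed by real counterterms. The factor $e^{2\pi i\epsilon}$ leaves

$$
\operatorname{Im}G^{(2)}_{ij}=\mathcal P_{ij}=\mathcal P_0\,\delta_{ij}+\mathcal P_1\,p_ip_j .\tag{15}
$$

With a large cutoff there are also power divergences. They renormalize the bare couplings and $v(s)$, so by Eq. (12) they do not affect $\Delta$ at this order.

The two-loop graphs are double pion exchange, the $K^*$ self-energy insertion, $K\pi$ $S$-wave rescattering and $K\bar K$ $S$-wave rescattering. In that order, the Appendix gives

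$$
\begin{aligned}
\mathcal P_1={}&\frac{\lambda^2}{60c}\Big[3c\sqrt b\,(1-2c^2)-(3-4c^2+4c^4)\arcsin c\Big]+\frac{\eta\lambda^2c\,b^{3/2}(5-2c^2)}{45}\\
&-\lambda a_{K\pi}f(c)-8(1+\eta)\,c'^3\lambda a_{K\bar K}f(c'),
\end{aligned}\tag{16}
$$

where $c'=\sqrt{(1-c)/2}$ and $f(c)=c\,(\arcsin c+c\sqrt{1-c^2})/15$. The coefficient $\mathcal P_0$ is given in Eq. (A6).

## III. Results and discussions

Since the one-loop term is imaginary, its square does not affect the two-loop phases. On the $K^*$ shell, with $v(s)=0$ in the second formula, we obtain

$$
\boxed{\ \Delta=\eta\,(\mathcal C_L-\mathcal C_T)+k^2\,\mathcal P_1,\qquad \arg G_T=\eta\,\mathcal C_T+\mathcal P_0\ }\tag{17}
$$

We take $m=0.4956$, $m_\pi=0.1380$ and $M=0.8936$ GeV, together with $g=4.52$ [6] and $a_{K\pi}=1.6\ \mathrm{GeV}^{-1}$ [15]. Then $\mu=0.2887$ GeV, $\zeta_0=0.6419$, $c=0.5546$ and $\lambda=1.947\ \mathrm{GeV}^{-1}$. Equation (16) becomes

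$$
\mathcal P_1=\lambda^2(-0.0219+0.0311\,\eta)-0.0388\,\lambda a_{K\pi}-0.0240\,(1+\eta)\,\lambda a_{K\bar K}.
$$

The tables follow by direct substitution into the closed forms, with $a_{K\bar K}=0$. The one-loop ingredients are listed first, with $W$ and the momenta in GeV.

| | $W$ | $k$ | $q_0$ | $l_0$ | $\gamma$ | $\ell$ | $\mathcal C_T$ | $\mathcal C_L$ |
|---|---|---|---|---|---|---|---|---|
| $f_1(1420)$ | 1.426 | 0.1545 | 0.2702 | 0.3640 | 1.0148 | 0.4296 | 0.153 | 0.187 |
| $h_1(1415)$ | 1.416 | 0.1316 | 0.3755 | 0.4550 | 1.0108 | 0.3831 | 0.147 | 0.174 |

The contributions to the phases, in radians, are as follows.

| Graph | $\Delta(f_1)$ | $\Delta(h_1)$ | $\arg G_T(f_1)$ | $\arg G_T(h_1)$ |
|---|---|---|---|---|
| Triangle | $+0.0347$ | $-0.0268$ | $+0.153$ | $-0.147$ |
| Double pion exchange | $-0.0020$ | $-0.0014$ | $+0.024$ | $+0.025$ |
| $K^*$ self-energy | $+0.0028$ | $-0.0020$ | $-0.012$ | $+0.012$ |
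| $K\pi$ $S$ wave | $-0.0029$ | $-0.0021$ | $+0.112$ | $+0.116$ |
| Sum | $+0.033$ | $-0.032$ | $+0.28$ | $+0.01$ |

The triangle correction has magnitude 0.15, compared with about 0.05 in Ref. [6]. One difference between the calculations is the $K^*$ propagator. The transverse projector used in Ref. [6] has a pole at zero invariant mass, which produces a cut starting at $W=m$ with no physical intermediate state. At the $K^*\bar K$ threshold and without form factors, this cut contributes $-0.26\,\eta$ to $\operatorname{Im}G_T$, against the physical $+0.13\,\eta$ (see the Appendix). Form factors reduce it, but a partial cancellation is expected. We have not repeated the numerical integration of Ref. [6].

The width corrections of Ref. [6] are defined relative to a bare coupling. By Eq. (7), their first-order part comes entirely from $H$. With a sharp cutoff $\Lambda$ in Eq. (13),

$$
\operatorname{Re}G^{(1)}=\frac{2\eta\lambda c\Lambda}{3\pi}+O(1/\Lambda).
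$$

This has opposite signs for $f_1$ and $h_1$, as the reported corrections do. It is absorbed when the coupling is fitted to data.

The common phase is not dominated by the triangle. The $K\pi$ $S$ wave, omitted in Refs. [6,9], contributes almost as much, and $v(s)$ can change it further. This phase, however, drops out of the Dalitz distribution at fixed $W$.

The relative phase $\Delta$ is much more stable. The two-loop terms change it by $-6\%$ for $f_1$ and by $+21\%$ in magnitude for $h_1$. The results correspond to $\operatorname{Im}(g_D/g_S)\simeq-0.015\,\eta$. For partial wave analyses, Eqs. (8)–(10) with a complex $K^*$ mass supply the non-analytic part of the triangle loop over the whole Dalitz plot.

These predictions have the following limitations. The uncertainties quoted are estimates, not bounds.

- **Threshold expansion.** The two-loop terms are of leading order. At one loop the same approximation gives $\lambda c\mu/3=0.104$ at threshold instead of $0.130$, so we expect errors of about 25% in them. We have not evaluated the real two-loop part, which requires counterterms.

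- **Finite width.** Keeping the $K^*$ width unexpanded changes the phase first at three loops. Setting $k^2\to k^2+i\lambda\mu^3/3$ in the small-$p$ limit of Eq. (A1) lowers $|\Delta|$ by 4–7%.

- **Short-distance input.** As in Ref. [6], we assume an $S$-wave bare coupling and no direct $A\to K\bar K\pi$ vertex. A sizable intrinsic $D$-wave coupling would add to $\Delta$ through rescattering. Channels other than $K\bar K\pi$ enter only through $v(s)$.

- **The $a_0(980)$.** For $h_1(1415)$, charge conjugation forbids $S$-wave $K\bar K$ rescattering, so the two-loop result is complete in this theory. For $f_1(1420)$, a real $a_{K\bar K}$ adds $-0.002$ to $\Delta$ per $\mathrm{GeV}^{-1}$. The inelastic $a_0(980)$ is not described by such a constant and needs a coupled-channel treatment like that of Ref. [9].

## IV. Conclusion

We have obtained in closed form the regulator-independent part of the pion-exchange correction to the $f_1(1420)$ and $h_1(1415)$ couplings to $K^*\bar K+c.c.$ For an on-shell $K^*$ the one-loop correction is a phase of magnitude 0.15 and contains no TS. The first-order change of the modulus is a renormalization of local couplings.

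A phase rule valid at all loop orders fixes the two-loop phases from ultraviolet poles. The resulting relative phase of the two helicity couplings is about $\pm1.9^\circ$. Under the assumptions above it has no adjustable parameter, and it is the same for a quark-model state and for a molecule generated by an $S$-wave contact force. It can serve as a fixed input to partial wave analyses and as a check on numerical three-body solutions.

## Appendix

**Inner loops.** In Eq. (13), shift to $\mathbf l=\mathbf q+c\mathbf p$, so that $\mathcal D=l^2-\kappa_p^2$ and $\mathbf p+c\mathbf q=c\,\mathbf l+b\,\mathbf p$. Introduce a Feynman parameter and use

$$
\int_l\frac{1}{(l^2-w^2)^2}=\frac{i}{2w},\qquad \int_l\frac{l_il_j}{(l^2-w^2)^2}=\frac{iw}{2}\,\delta_{ij}.
$$

With $w^2=xk^2+(1-x)\kappa_0^2-p^2U$ and $U=(1-x)(b+c^2x)$, one finds

$$
G^{(1)}_{ij}(\mathbf p)=\frac{i\eta\lambda c}{2}\int_0^1dx\left[w\,\delta_{ij}+\frac{x(b+c^2x)}{w}\,p_ip_j\right],\tag{A1}
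$$

$$
B_j(\mathbf p)\equiv\int_q\frac{(\mathbf p+c\mathbf q)_j}{(q^2-k^2)\,\mathcal D}=\frac{ip_j}{2}\int_0^1dx\,\frac{b+c^2x}{w}.\tag{A2}
$$

The first three two-loop graphs sum to

$$
G^{(2)}_{ij}=\int_q\frac{(\mathbf q+c\mathbf p)_i}{\mathcal D(\mathbf p,\mathbf q)}\left[\eta\lambda\,\frac{(\mathbf p+c\mathbf q)_l\,Y_{lj}(\mathbf q)}{q^2-k^2}+\lambda a_{K\pi}B_j(\mathbf q)\right],\tag{A3}
$$

where

$$
Y_{lj}=G^{(1)}_{lj}+\frac{i\lambda\kappa_q^3}{3(q^2-k^2)}\,\delta_{lj}.
$$

The $a_{K\pi}$ term contains two exchanges and hence $\eta^2=1$.

**Large-momentum expansion.** At large $q$, $w\to iq\sqrt U$ and $i\kappa_q^3=(bq^2-\kappa_0^2)^{3/2}$. Put $\varphi=\arcsin c$. The substitution $1-x=t^2$ gives

$$
I_0=\int_0^1\frac{b+c^2x}{\sqrt U}\,dx=\sqrt b+\frac\varphi c,\qquad I_1=\int_0^1\sqrt U\,dx=\frac{\varphi-c\sqrt b\,(1-2c^2)}{4c^3},
$$

$$
J=\frac12\,\mathrm{f.p.}\!\int_0^1\frac{xk^2+(1-x)\kappa_0^2}{(1-x)\sqrt U}\,dx=(\kappa_0^2-k^2)\frac\varphi c-\sqrt b\,k^2 ,
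$$

where f.p. denotes the finite part. Also let $I_2=I_0-I_1$.

The endpoint region $1-x\sim k^2/q^2$ adds only even powers of $q$ to the outer integrand and produces no pole. The relevant terms are

$$
Y_{lj}\to q\,(\alpha\,\delta_{lj}+\beta\,\hat q_l\hat q_j),\qquad \alpha=-\frac{\eta\lambda c}{2}I_1+\frac{\lambda b^{3/2}}{3},\qquad \beta=\frac{\eta\lambda c}{2}I_2,
$$

$$
G_L^{(1)}\to\frac{\eta\lambda c}{2}\Big[(I_2-I_1)\,q+\frac Jq\Big],\qquad B_j\to\frac{\hat q_j}{2}\Big[I_0+\frac J{q^2}\Big].
$$

**Outer loop.** The terms of order $p^2$ follow from

$$
\frac1{\mathcal D}\to\frac1{q^2}\left[1-\frac{2c\,\mathbf p\cdot\hat{\mathbf q}}{q}+\frac{4c^2(\mathbf p\cdot\hat{\mathbf q})^2-p^2}{q^2}\right].
$$

We use the angular averages $\langle\hat q_i\hat q_j\rangle=\delta_{ij}/3$ and $\langle\hat q_i\hat q_j(\mathbf p\cdot\hat{\mathbf q})^2\rangle=(p^2\delta_{ij}+2p_ip_j)/15$. The coefficient of $q^{-3}$ from the $Y$ term in Eq. (A3) is

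$$
\frac{\eta\lambda c}{15}\Big\{\big[(5-2c^2)\alpha+(1-2c^2)\beta\big]p_ip_j-\big[(5-4c^2)\alpha+(7-4c^2)\beta\big]p^2\delta_{ij}\Big\}.\tag{A4}
$$

The coefficient from the $B$ term is

$$
-\frac{\lambda a_{K\pi}I_0}{30}\Big[2c^2p_ip_j+(5-4c^2)\,p^2\delta_{ij}\Big].\tag{A5}
$$

The $p_ip_j$ parts give the first three terms of Eq. (16). The terms in $\kappa_0^2$ and $k^2$ follow from $p=0$, where only the longitudinal part of $Y$ contributes. Collecting them,

$$
\begin{aligned}
\mathcal P_0={}&\frac{\lambda^2c^2}{30}\Big\{5\big[(I_2-I_1)(\kappa_0^2+k^2)+J\big]+\big[(5-4c^2)I_1-(7-4c^2)I_2\big]p^2\Big\}\\
&+\frac{\eta\lambda^2c\,b^{3/2}}{45}\Big\{5\Big[\kappa_0^2+2k^2-\frac{3\kappa_0^2}{2b}\Big]-(5-4c^2)p^2\Big\}\\
&+\frac{\lambda a_{K\pi}}{30}\Big\{5(I_0\kappa_0^2+J)-(5-4c^2)I_0\,p^2\Big\}.
\end{aligned}\tag{A6}
$$

**$K\bar K$ rescattering.** Let $\mathbf r$ be the pion momentum and $\mathbf p'=2c'\mathbf p$. Then

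$$
\mathcal D=r^2+p'^2+2c'\,\mathbf r\cdot\mathbf p'-\kappa_0^2,\qquad \mathbf l=-(\mathbf r+c'\mathbf p').
$$

The graph therefore has the form of the $a_{K\pi}$ term, with $c\to c'$, $p\to2c'p$ and $k\to2c'k$ at fixed $\lambda$ and $\kappa_0$. For the physical masses $2c'<1$, so $p'<\kappa_0$ whenever $p<\kappa_0$.

Three factors multiply this graph:

- The $K\bar K$ propagator is $4c'^2/\mathcal D$.
- Rescaling the inner momentum gives $1/(2c')$.
- The two $K^*$ channels give $1+\eta$.

Thus $a_{K\pi}\to2c'(1+\eta)\,a_{K\bar K}$. This yields the last term of Eq. (16) and the corresponding addition to Eq. (A6).

**The transverse projector.** The propagator of Ref. [6] changes Eq. (4) by

$$
\frac{\zeta}{D_*}\ \to\ \frac{\zeta}{D_*}+\frac{\delta+D_\pi}{2M^2(\sigma_q+i0)}.
$$

Consider $p=k=0$. The new cut $\sigma_q=0$ lies at $q=(W^2-m^2)/(2W)$, where $D_\pi=2mq-\delta$. It gives

$$
\operatorname{Im}G_T\Big|_{\sigma_q=0}=-\frac{\eta g^2q^3}{8\pi WM^2}\,\frac{2mq}{2mq-\delta}=-0.26\,\eta .
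$$

The physical cut at the same point gives

$$
\operatorname{Im}G_T=\frac{\eta\,M\Gamma\,\zeta_0}{2W(\zeta_0M-m)}=0.13\,\eta .
$$

On the physical cut the extra term acts as a smooth $K\pi$ background and adds $0.01\,\eta$.
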